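\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\bunk}{\mathbin{\square}K_2}
\newcommand{\step}[2]{\smallskip\emph{Step~#1: #2.}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The bunkbed conjecture fails on Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bond percolation on the bunkbed graph of a graph $G$, which consists of two copies of $G$ and of a post between the two copies of each vertex. The bunkbed conjecture states that a vertex is at least as likely to be connected to a given vertex of its own layer as to the twin of that vertex in the other layer. Gladkov, Pak and Zimin disproved it with a very inhomogeneous graph, whereas it is known to hold for several families of symmetric graphs. We show that vertex-transitivity does not restore the conjecture. For every $\varepsilon>0$, there is a Cayley graph of a free group on which it fails, with all edges and posts open with the same probability $p$, simultaneously for all $p\in[\varepsilon,1-\varepsilon]$. It also fails on a Cayley graph of a finite cyclic group, with one parameter for all the edges of the layers and a second one for all the posts. Both results come from an exploration of the cluster of closed posts, which reduces the problem to a signed sum over geodesics.
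\end{abstract}

\section{Introduction}

\subsection{Model and questions}

Let $G=(V,E)$ be a connected simple graph of bounded degree. The \emph{bunkbed graph} $G\bunk$ has two vertices $x^+$ and $x^-$ for each $x\in V$, two \emph{horizontal edges} $x^+y^+$ and $x^-y^-$ for each $xy\in E$, and a \emph{post} $x^+x^-$ for each $x\in V$. We open each horizontal edge with probability $p$ and each post with probability $r$, independently, and write $a\lra b$ if $a$ and $b$ are joined by a finite open path. The \emph{gap} between $u,v\in V$ is
\[
\Delta_{p,r}(u,v):=\PP(u^+\lra v^+)-\PP(u^+\lra v^-).
\]
The case $r=p$ is ordinary Bernoulli bond percolation on $G\bunk$.

The \emph{bunkbed conjecture}, which goes back to Kasteleyn in 1985 (see \cite{vdBK01}), states that the gap is never negative. It is often formulated with a prescribed set of open posts, and this form implies the previous one by averaging. It is the two-layer relative of the problem of showing that connection probabilities in $\Z^d$ decrease along a coordinate axis, see \cite{dLPS15}.

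Gladkov, Pak and Zimin \cite{GPZ25} disproved the conjecture, building on work of Hollom \cite{Hol25}. Their graph is very far from a lattice: it has three exceptional vertices of huge degree, and the argument needs the two layers to be tied at these vertices and not at the others. On the other hand, several positive results rely on symmetry \cite{vHL19,Ric22}. This leaves the following question, in the setting from which the intuition behind the conjecture comes: \emph{does the bunkbed inequality hold when $G$ is vertex-transitive, so that no vertex can be given a special role?}

\subsection{Main result: the inequality fails on a Cayley graph}

The answer is negative, even for ordinary Bernoulli percolation with a prescribed parameter.

\begin{theorem}\label{thm:free}
For every $\varepsilon\in(0,\frac12)$, there exist a Cayley graph $G$ of a free group, with respect to a finite generating set, and two vertices $u,v$ of $G$ such that
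\[
\Delta_{p,r}(u,v)<0\qquad\text{for all }p,r\in[\varepsilon,1-\varepsilon].
\]
In particular, this holds for $r=p$.
\end{theorem}

\begin{remark}
One cannot take $\varepsilon=0$. If $u$ and $v$ are at distance $\ell$ and $r=p\to0$, then $\PP(u^+\lra v^+)\geq p^\ell$, whereas counting paths gives $\PP(u^+\lra v^-)=O(p^{\ell+1})$.
\end{remark}

\subsection{Finiteness and commutativity do not help}

The graph of Theorem~\ref{thm:free} is non-amenable and has cut vertices. If the posts are allowed their own parameter, neither feature is needed. Recall that a \emph{circulant graph} is a Cayley graph of a finite cyclic group.

\begin{theorem}\label{thm:circulant}
There exist a circulant graph $G$, two vertices $u,v$ of $G$ and $p,r_0\in(0,1)$ such that
\[
\Delta_{p,r}(u,v)<0\qquad\text{for all }r\in(r_0,1).
\]
\end{theorem}

Conditioning on the posts gives the following statement.

\begin{corollary}\label{cor:fixed posts}
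The bunkbed conjecture with a prescribed set of open posts, and the same parameter on all horizontal edges, is false for circulant graphs.
\end{corollary}

Two narrower questions are not settled here: that of transitive graphs which are finite \emph{and} have $r=p$, and that of the nearest-neighbour lattice $\Z^d$.

\subsection{Related models and earlier results}

H\"aggstr\"om \cite{Hag03} proved the analogue of the conjecture for the Ising model. For percolation, it holds for complete graphs \cite{vHL19}, for complete bipartite graphs and related symmetric classes \cite{Ric22}, and for every fixed finite graph when $p$ is close to $1$ \cite{HKN23}. Hollom \cite{Hol25} disproved its versions for site percolation, hypergraphs and directed graphs. The counter-example of \cite{GPZ25} is a planar graph with $7222$ vertices and three posts, and the same paper derives from it a non-transitive counter-example with $r=p$. Campos and de Lima \cite{CdL26} show that connection probabilities on a transitive graph need not decrease with the distance; the bunkbed inequality is a much more special comparison, between two mirror images. To our knowledge, no vertex-transitive counter-example to it was known.

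Our decomposition into branches for Theorem~\ref{thm:free} is in the spirit of the work of M\'enard and S\'enizergues \cite{MS26} on the grandparent graph of a tree. That graph also consists of two interlaced layers, namely the even and the odd generations, and its subtrees are attached through pairs of vertices. They explore a subcritical auxiliary cluster, chosen so that on its boundary each separating pair acts as a single vertex \cite[Proposition~7]{MS26}. Here the cluster of closed posts plays a similar role. For Theorem~\ref{thm:free}, we make it subcritical by a mechanism resembling the one behind \cite[Theorem~6]{MS26}: when many branches hang from a pair of vertices, one of them is very likely to join the two.

Several other ingredients are borrowed. Reflecting the layers behind a separating set of posts, and opening each edge in exactly one layer, are devices found in Linusson \cite{Lin11}. The pattern of six visits to three hubs in Section~\ref{sec:hubs} is Hollom's, and replacing each visit by a long fan is the idea of \cite{GPZ25}. The coefficient $\kappa$ below is the signed domination of network reliability \cite{SP78}, and percolation on trees of blocks was studied in \cite{Koz08}. What we add is the reduction to geodesics, an exact formula for an arbitrary sequence of hubs, and the two homogeneous constructions. The only external result used in the proofs is a giant component theorem from \cite{BJR07}, which is needed for Theorem~\ref{thm:circulant}.

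\subsection{Organisation of the paper}

Section~\ref{sec:geodesics} shows that, when closed posts are rare, the gap is governed by the geodesics from $u$ to $v$ (Proposition~\ref{prop:exploration}). Section~\ref{sec:hubs} computes the contribution of a path whose surroundings consist of a few hubs (Proposition~\ref{prop:formula}). Theorems~\ref{thm:free} and~\ref{thm:circulant} are proved in Section~\ref{sec:counterexamples}.

\section{The gap as a sum over geodesics}\label{sec:geodesics}

In this section, $H$ is a finite connected simple graph with vertex set $W$, and $u,v\in W$ are at distance $\ell\geq1$.

\subsection{Notation}

For $\boldsymbol\delta=(\delta_x)_{x\in W}\in[0,1]^W$, let $\Delta^H_p(\boldsymbol\delta)$ be the gap between $u$ and $v$ when horizontal edges are open with probability $p$ and the post at $x$ is \emph{closed} with probability $\delta_x$, all independently. For $A\subset W$, let $D_p(A)$ be the gap when the posts are closed on $A$ and open elsewhere. Thus
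\begin{equation}\label{eq:sum over A}
\Delta^H_p(\boldsymbol\delta)=\sum_{A\subset W}D_p(A)\prod_{x\in A}\delta_x\prod_{x\notin A}(1-\delta_x).
\end{equation}
We write $\Gamma$ for the set of geodesics from $u$ to $v$, and identify a geodesic with its set of $\ell+1$ vertices, which determines it.

\subsection{Exploring the cluster of closed posts}

The two layers can only be told apart inside a connected set of closed posts. This gives the following expansion.

\begin{proposition}\label{prop:exploration}
There is a constant $C_H$, depending only on $H$, such that for all $p$ and $\boldsymbol\delta$,
\[
\Big|\Delta^H_p(\boldsymbol\delta)-\sum_{\gamma\in\Gamma}D_p(\gamma)\prod_{x\in\gamma}\delta_x\Big|\leq C_H\Big(\max_{x\in W}\delta_x\Big)^{\ell+2}.
\]
\end{proposition}

\begin{proof}
We claim that $D_p(A)=0$ unless $A$ contains a path from $u$ to $v$. This is clear if $v\notin A$. Otherwise, let $K$ be the component of $v$ in the subgraph induced by $A$, and suppose that $u\notin K$. Contract all the open posts, keeping multiple edges. Every neighbour of $K$ outside $K$ has an open post, so its two copies have become a single vertex. Exchanging $x^+$ and $x^-$ for all $x\in K$, and fixing all other vertices, is therefore an automorphism of the contracted graph. It preserves the law of the horizontal edges, fixes $u^+$ and exchanges $v^+$ and $v^-$. This proves the claim.

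Hence the sets with at most $\ell$ elements do not contribute to \eqref{eq:sum over A}, and those with $\ell+1$ elements contribute only if they are geodesics. Put $\delta=\max_x\delta_x$. Each larger set contributes at most $\delta^{\ell+2}$ in absolute value, and $1-|W|\delta\leq\prod_{x\notin\gamma}(1-\delta_x)\leq1$. The result follows.
\end{proof}

\subsection{The contribution of one geodesic}

Consider a path $x_0,\dots,x_\ell$ and a random partition $\cP$ of its $2(\ell+1)$ \emph{copies} $x_i^\pm$. We say that $\cP$ is \emph{symmetric} if, for each $i$, its law is invariant under the transposition of $x_i^+$ and $x_i^-$. Open each edge of the path in each layer with probability $w$, independently of the other edges and of $\cP$, and declare copies in the same class of $\cP$ to be connected. We denote by $D(w,\cP)$ the resulting gap between $x_0$ and $x_\ell$.

If $\gamma\in\Gamma$, let $\cP_\gamma$ be the partition of its copies into classes connected without using an edge of $\gamma$ in either layer, when the posts are closed exactly on $\gamma$. A geodesic has no chord, so all other horizontal edges at $x_i^\pm$ lead to vertices with an open post. Hence $\cP_\gamma$ is symmetric, and
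\begin{equation}\label{eq:D gamma}
D_p(\gamma)=D(p,\cP_\gamma).
\end{equation}

For a sequence of signs $\sigma=(\sigma_0,\dots,\sigma_{\ell+1})$, let $E_\sigma$ be the event that $x_0^{\sigma_0}$ is connected to $x_\ell^{\sigma_{\ell+1}}$ when the open edges of the path are exactly the edges $x_{i-1}^{\sigma_i}x_i^{\sigma_i}$, for $1\leq i\leq\ell$. This event depends only on $\cP$. Set
\begin{equation}\label{eq:Psi}
\Psi(\cP):=\sum_{\sigma\,:\,\sigma_0=+}\sigma_{\ell+1}\,\PP(E_\sigma).
\end{equation}

\begin{lemma}\label{lem:small w}
There is a constant $C_\ell$, depending only on $\ell$, such that for every symmetric $\cP$ and every $w\in[0,1]$,
\[
\big|D(w,\cP)-w^\ell\,\Psi(\cP)\big|\leq C_\ell\,w^{\ell+1}.
\]
\end{lemma}

\begin{proof}
Consider the event that $x_{i-1}x_i$ is the first edge which is closed in both layers. Exchanging the layers on $x_i,\dots,x_\ell$, both in $\cP$ and in the edges between these vertices, preserves this event and the law of the configuration. On this event, it exchanges $\{x_0^+\lra x_\ell^+\}$ and $\{x_0^+\lra x_\ell^-\}$. Such events thus contribute nothing to the gap.

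In the remaining configurations, each edge is open in at least one layer. Those in which some edge is open in both layers have probability $O(w^{\ell+1})$. The others are indexed by $(\sigma_1,\dots,\sigma_\ell)$, and together they contribute $w^\ell(1-w)^\ell\,\Psi(\cP)$. Since $|\Psi(\cP)|\leq2^\ell$, the lemma follows.
\end{proof}

\section{Paths attached to hubs}\label{sec:hubs}

Let $h=h_0h_1\cdots h_\ell$ be a word, whose letters we call \emph{hubs}, and let $s\in(0,1)$. Attach each copy $x_i^\pm$ to the hub $h_i$ with probability $s$, independently. Let $\cP(h,s)$ be the partition in which two distinct copies are in the same class if and only if they are attached to the same hub. It is symmetric, and our aim is to compute $\Psi(\cP(h,s))$.

\subsection{The signed domination of a word}

View a word $z=z_0\cdots z_k$ as a walk, whose $i$-th step is an unoriented edge between the letters $z_{i-1}$ and $z_i$. Define
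\begin{equation}\label{eq:kappa}
\kappa(z):=\sum_{F\subset\{1,\dots,k\}}(-1)^{k-|F|}\,\mathbf 1_{\{\text{the steps indexed by $F$ connect $z_0$ to $z_k$}\}}.
\end{equation}
A word with one letter has $\kappa=1$, and we also give the value $1$ to the empty word.

Let $\mathcal W$ be the set of the ten words $c_0\cdots c_5$ with letters in $\Z/3\Z$ such that $c_0=0$, three of the increments $c_j-c_{j-1}$ are equal to $+1$, and two are equal to $-1$.

\begin{lemma}\label{lem:kappa}
The function $\kappa$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{it:loop} We have $|\kappa(z_0\cdots z_k)|\leq2^k$, and $\kappa(z)=0$ if two consecutive letters of $z$ are equal.
\item\label{it:delete} Deleting a letter which occurs only once in a word does not change $\kappa$.
\item\label{it:values} We have $\kappa(012021)=-1$ and $\sum_{c\in\mathcal W}\kappa(c)=-2$.
\end{enumerate}
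\end{lemma}

\begin{proof}
The sum \eqref{eq:kappa} has $2^k$ terms, and it vanishes if some step has no influence on the indicator. This proves \ref{it:loop}.

For \ref{it:delete}, we may assume that $k\geq1$. If the letter is the first or the last one, then its only step must belong to $F$, and the remaining sum is that of the shorter word. Otherwise, the indicator depends on the two steps adjacent to the letter only through whether both belong to $F$. Fix the other steps, and let $g_1$ be the value of the indicator if both do and $g_0$ its value if not. Summing over the two steps gives $g_1-2g_0+g_0=g_1-g_0$, which is also what the single step replacing them gives.

We turn to \ref{it:values}. A word of $\mathcal W$ lifts to a five-step walk from $0$ to $1$ in $\Z$, which uses one, two or three distinct edges of $\Z$, including $\{0,1\}$. These project to distinct edges of the triangle $\Z/3\Z$. By inclusion--exclusion, $j\geq1$ parallel steps can be replaced by a single edge at the cost of a factor $(-1)^{j-1}$.
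\begin{itemize}
\item One edge is used only for the increments $+-+-+$. Then $\kappa=(-1)^4=1$.
\item If two edges are used, one of them is a dead end leading to the letter $2$. Then $\kappa=0$.
\item Three edges are used exactly for $+++--$, $-+++-$ and $--+++$. If $a,b,b'\in\{0,1\}$ are the states of the edges $01$, $02$ and $21$, the indicator is $a+bb'-abb'$. Its alternating sum is the coefficient of $abb'$, so that $\kappa=(-1)^{5-3}\cdot(-1)=-1$.
\end{itemize}
The total is $1-3=-2$, and the word $012021$ has increments $+++--$.
\end{proof}

\subsection{An exact formula}

For $I\subset\{0,\dots,\ell\}$, let $h_I$ be the subword of $h$ formed by the letters $h_i$ with $i\in I$.

\begin{proposition}\label{prop:formula}
For every word $h=h_0\cdots h_\ell$ and every $s\in(0,1)$,
\[
\Psi(\cP(h,s))=(1-s)^{\ell+1}\sum_{I\subset\{0,\dots,\ell\}}s^{|I|}\,\kappa(h_I).
\]
\end{proposition}

\begin{proof}
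Let $Y$ consist of the hubs and of $\ell+2$ new symbols $y_0,\dots,y_{\ell+1}$. We work in the commutative algebra of real linear combinations of partitions of $Y$, where the product of two partitions is their finest common coarsening. The unit $1$ is the partition into singletons. Let $[ab]$ be the partition which joins only $a$ and $b$, and put $\langle ab\rangle:=[ab]-1$. Let $\Lambda$ be the linear form which equals $1$ on the partitions joining $y_0$ to $y_{\ell+1}$, and $0$ on the others. Expanding the product shows that, for every word $z$ from $z_0=y_0$ to $z_k=y_{\ell+1}$,
\begin{equation}\label{eq:kappa algebra}
\kappa(z)=\Lambda\big(\langle z_0z_1\rangle\cdots\langle z_{k-1}z_k\rangle\big).
\end{equation}

\step{1}{factorisation} Fix $\sigma$. Let $y_0$ and $y_{\ell+1}$ stand for the two endpoints in the event $E_\sigma$, and let $y_i$ stand for the $i$-th open edge when $1\leq i\leq\ell$. At the vertex $x_i$, the symbol $y_i$ occupies the copy $x_i^{\sigma_i}$ and the symbol $y_{i+1}$ occupies the copy $x_i^{\sigma_{i+1}}$. Write
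\[
a_i=\langle y_ih_i\rangle\qquad\text{and}\qquad b_i=\langle h_iy_{i+1}\rangle.
\]
If $\sigma_i=\sigma_{i+1}$, then $y_i$ and $y_{i+1}$ are joined, they are attached to $h_i$ with probability $s$, and the other copy of $x_i$ is a dead end. The partition created at $x_i$ then has expectation $[y_iy_{i+1}](1+sa_i)$. If $\sigma_i\neq\sigma_{i+1}$, then $y_i$ and $y_{i+1}$ are attached to $h_i$ independently, and this expectation is $(1+sa_i)(1+sb_i)$.

The partitions created at different vertices are independent, and $\mathbf 1_{E_\sigma}$ is the value of $\Lambda$ on their product. When $\sigma_0=+$, the signs $\sigma_i\sigma_{i+1}$ for $0\leq i\leq\ell$ can be chosen freely, and their product is $\sigma_{\ell+1}$. Therefore \eqref{eq:Psi} becomes
\[
\Psi(\cP(h,s))=\Lambda\Big(\prod_{i=0}^{\ell}\big([y_iy_{i+1}](1+sa_i)-(1+sa_i)(1+sb_i)\big)\Big).
\]

\step{2}{expansion} Both $[y_iy_{i+1}](1+a_i)$ and $(1+a_i)(1+b_i)$ are equal to the partition joining $y_i$, $y_{i+1}$ and $h_i$. The $i$-th factor above is thus
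\[
(1-s)[y_iy_{i+1}]+s(1+a_i)(1+b_i)-(1+sa_i)(1+sb_i)=(1-s)\big(\langle y_iy_{i+1}\rangle+s\,a_ib_i\big).
\]
Expand the product, and let $I$ be the set of indices at which $s\,a_ib_i$ is chosen. By \eqref{eq:kappa algebra}, the corresponding term is $(1-s)^{\ell+1}s^{|I|}\kappa(z)$, where $z$ is obtained from $y_0y_1\cdots y_{\ell+1}$ by inserting $h_i$ between $y_i$ and $y_{i+1}$ for each $i\in I$. Each $y_i$ occurs once in $z$, so that $\kappa(z)=\kappa(h_I)$ by Lemma~\ref{lem:kappa}\ref{it:delete}.
\end{proof}

We only need words made of six constant stretches.

\begin{corollary}\label{cor:six}
Let $c=c_0\cdots c_5$ be any word with six letters. Let $h$ consist of $n_0$ letters $c_0$, followed by $n_1$ letters $c_1$, and so on, where $n_0+\dots+n_5=\ell+1$. If $t:=s(\ell+1)\geq1$, then
\[
\Big|\frac{\Psi(\cP(h,s))}{(1-s)^{\ell+1}}-\kappa(c)\,s^6\,n_0\cdots n_5\Big|\leq2^{10}\,t^5.
\]
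\end{corollary}

\begin{proof}
By Lemma~\ref{lem:kappa}\ref{it:loop}, a set $I$ containing two indices of the same stretch does not contribute. The sum in Proposition~\ref{prop:formula} is therefore
\[
\sum_{J\subset\{0,\dots,5\}}\kappa(c_J)\prod_{j\in J}(sn_j).
\]
Each of the $63$ proper subsets $J$ contributes at most $2^4t^5$ in absolute value.
\end{proof}

\section{Transitive counter-examples}\label{sec:counterexamples}

\subsection{A finite block with comparable posts}

In a transitive graph, the posts at the hubs cannot be made much more reliable than the others. We therefore need a counter-example which tolerates comparable posts everywhere. We obtain one by moving the hubs far from the path in graph distance, while keeping them connected to it with nearly the same probability.

\begin{lemma}\label{lem:block}
For every $\varepsilon\in(0,\frac12)$, there exist $\eta>0$, a finite connected simple graph $H$, and two vertices $u,v$ joined by a unique geodesic $\gamma$, such that $D_p(\gamma)\leq-\eta$ for all $p\in[\varepsilon,1-\varepsilon]$.
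\end{lemma}

\begin{proof}
\step{1}{a path with three hubs} Fix an integer $n>2^{10}6^5/\varepsilon$, and let $h$ be the word obtained from $012021$ by repeating each letter $n$ times. By Lemma~\ref{lem:kappa}\ref{it:values} and Corollary~\ref{cor:six},
\[
\Psi(\cP(h,p))\leq(1-p)^{6n}\big(-(pn)^6+2^{10}(6pn)^5\big),
\]
which is bounded above by a negative constant on $[\varepsilon,1-\varepsilon]$. By Lemma~\ref{lem:small w}, we can fix a large integer $b$, and then $\eta>0$, such that $D(p^b,\cP(h,p))\leq-2\eta$ on this interval.

\step{2}{moving the hubs away} Take a path $x_0,\dots,x_{6n-1}$ and subdivide each edge into $b$ edges. Let $\gamma$ be the resulting path, let $\ell$ be its length, and put $u=x_0$ and $v=x_{6n-1}$. Add three vertices representing the hubs $0$, $1$ and $2$. For each $i$, add a new neighbour $x_i'$ of $x_i$, and join $x_i'$ to the hub $h_i$ by $m$ new internally disjoint paths of length $\ell$. This defines $H$.

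Any simple path from $u$ to $v$ other than $\gamma$ passes through a hub, so it has length greater than $\ell$. Thus $\gamma$ is the unique geodesic.

Suppose that the posts are closed exactly on $\gamma$. In each layer, each subdivided edge can be crossed with probability $p^b$. With probability at least $1-6n(1-p^\ell)^m$, every $x_i'$ is connected to $h_i$ along one of its $m$ paths. Conditionally on this event, each copy $x_i^\pm$ is attached to $h_i$ independently with probability $p$, and the gap is $D(p^b,\cP(h,p))$. Hence
\[
D_p(\gamma)\leq-2\eta+12n(1-\varepsilon^\ell)^m,
\]
which is at most $-\eta$ for $m$ large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}

\begin{proof}
Let $H$, $u$, $v$, $\gamma$ and $\eta$ be given by Lemma~\ref{lem:block}. Let $W$ be the vertex set of $H$ and $\ell$ the length of $\gamma$. We glue copies of $H$ along a tree, in such a way that every vertex plays every role in $H$ a large number $M$ of times.

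\step{1}{the Cayley graph} Let $\mathbb F$ be the free group on the letters $t_{j,x}$, for $1\leq j\leq M$ and $x\in W\setminus\{u\}$, and put $t_{j,u}=1$. Let $G$ be its Cayley graph with respect to
\[
S:=\big\{t_{j,x}^{-1}t_{j,y}\ \big|\ 1\leq j\leq M,\ x\text{ and }y\text{ adjacent in }H\big\}.
\]
This set is finite and symmetric, and it generates $\mathbb F$ because $H$ is connected.

For $g\in\mathbb F$ and $1\leq j\leq M$, the map $x\mapsto gt_{j,x}$ embeds $H$ in $G$. We call its image the \emph{block} $B(g,j)$, and say that $gt_{j,x}$ has \emph{role} $x$ in it. Every edge of $G$ lies in a block. For each pair $(j,x)$, every vertex has role $x$ in exactly one block of the form $B(g,j)$.

Consider the bipartite incidence graph between vertices and blocks. The edges joining $B(g,j)$ to $g$ form disjoint stars, and contracting them gives the standard Cayley tree of $\mathbb F$, with edges $\{g,gt_{j,x}\}$ for $x\neq u$. Hence the incidence graph is a tree.

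\step{2}{removing the excursions} Let $z$ be a vertex of a block $B$. The \emph{branch} at $z$ through $B$ is the union of the blocks lying in the same component as $B$ when $z$ is removed from the incidence tree. If $z$ has role $x$ in $B$, let $f_x$ be the probability that $z^+$ and $z^-$ are not connected in the bunkbed graph of this branch, the post at $z$ being excluded. By invariance under translations and under permutations of the index $j$, this probability is the same for all such pairs $(z,B)$.

The copy $z^+$ is isolated in the branch if its horizontal edges in $B$ are all closed. On the other hand, $z^+$ and $z^-$ are connected if both copies of a given edge $zz'$ of $B$ and the post at $z'$ are open. For $p,r\in[\varepsilon,1-\varepsilon]$, and whatever the value of $M$, this gives
\begin{equation}\label{eq:bounds f}
\varepsilon^{|W|}\leq f_x\leq1-p^2r\leq1-\varepsilon^3.
\end{equation}

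Identify $H$ with the block $B(1,1)$. Say that $x\in W$ has an \emph{effective post} if its own post is open, or if $x^+$ and $x^-$ are connected in a branch at $x$ other than the one through $H$. These events involve disjoint sets of edges, so they are independent of each other and of the horizontal edges of $H$. The effective post at $x$ is absent with probability
\[
\delta_x=\frac{\delta}{f_x},\qquad\text{where}\qquad\delta:=(1-r)\prod_{y\in W}f_y^M.
\]
A simple open path between two vertices of $H\bunk$ which leaves $H\bunk$ at $x^+$ must come back at $x^-$, and conversely. Each such excursion can be replaced by an effective post, and each effective post by an open path. Therefore
\begin{equation}\label{eq:reduction}
\Delta_{p,r}(u,v)=\Delta^H_p(\boldsymbol\delta).
\end{equation}

\step{3}{conclusion} Put $K=\varepsilon^{-|W|}$. By \eqref{eq:bounds f}, we have $0<\delta\leq(1-\varepsilon^3)^M$ and $\delta\leq\delta_x\leq K\delta$ for all $x\in W$. Since $\gamma$ is the only geodesic, \eqref{eq:reduction} and Proposition~\ref{prop:exploration} yield
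\[
\Delta_{p,r}(u,v)\leq-\eta\,\delta^{\ell+1}+C_H(K\delta)^{\ell+2}\leq\delta^{\ell+1}\Big(-\eta+C_HK^{\ell+2}(1-\varepsilon^3)^M\Big).
\]
The last factor does not depend on $p$ or $r$, and it is negative for $M$ large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:circulant}}

In the circulant graph, the hubs will be three slightly supercritical giant components. We use the following special case of the results of Bollob\'as, Janson and Riordan \cite[Theorems~3.1, 3.6 and~9.10]{BJR07}.

\begin{lemma}[\cite{BJR07}]\label{lem:giant}
Fix an integer $q\geq3$ and $\lambda>1$, and let $\vartheta\in(0,1)$ be the solution of $1-\vartheta=e^{-\lambda\vartheta}$. Arrange $q$ sets of $M+O(1)$ vertices in a cycle, and join each pair of vertices in consecutive sets independently, with a common probability $(\lambda+o(1))/(2M)$. With probability tending to $1$ as $M\to\infty$, the largest component has $(\vartheta+o(1))M$ vertices in each set, and the second largest component has $o(M)$ vertices.
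\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:circulant}]
The construction depends on two integers. We first fix a large $n\geq5$, and then let $M$ tend to infinity. All the terms $o(\cdot)$ refer to the latter limit.

\step{1}{the graph and its geodesics} Put $L=3n+1$ and $N=120L$, and take $M$ coprime to $N$, so that $\Z/N\Z\times\Z/M\Z$ is cyclic. Let $G$ be the Cayley graph of this group with two kinds of generators:
\[
\text{\emph{dense}: }(\pm3,y)\text{ for all }y\in\Z/M\Z,\qquad\text{\emph{sparse}: }(\pm L,0)\text{ and }(\pm11L,0).
\]
It is connected because $3$ and $L$ are coprime. A \emph{fibre} is the set of vertices with a given first coordinate, and the \emph{colour} of a vertex is its first coordinate modulo $3$. Dense edges preserve the colour. They arrange the $N/3$ fibres of each colour in a cycle, with a complete bipartite graph between consecutive fibres. The steps $(L,0)$ and $(11L,0)$ change the colour by $+1$ and $-1$ respectively.

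Let $u=(0,0)$ and $v=(3n+25L,0)$. Consider a path from $u$ to $v$ of length at most $n+5$, and let $k_1,k_2,k_3$ be its net numbers of steps with first coordinate $3$, $L$ and $11L$. Then
\[
3k_1+L(k_2+11k_3)\equiv3n+25L\pmod{120L}.
\]
Reducing modulo $L$ gives $k_1\equiv n\pmod L$, hence $k_1=n$ since $|k_1-n|\leq2n+5<L$. It follows that $|k_2|+|k_3|\leq5$ and $k_2+11k_3\equiv25\pmod{120}$, which forces $(k_2,k_3)=(3,2)$.

Thus $u$ and $v$ are at distance $\ell=n+5$. The geodesics consist of $n$ dense steps $(3,y)$ whose second coordinates sum to $0$, three steps $(L,0)$ and two steps $(11L,0)$, in any order. The sparse steps cut a geodesic into six stretches, whose colours form a word $c\in\mathcal W$ and whose numbers of vertices $n_0,\dots,n_5\geq1$ sum to $n+6$. Every choice of $c$ and of $(n_0,\dots,n_5)$ corresponds to exactly $M^{n-1}$ geodesics.

\step{2}{three giants} Set
\[
s=n^{-3/4},\qquad\vartheta=1-(1-s)^2,\qquad\lambda=\frac{-\log(1-\vartheta)}{\vartheta},\qquad p=\frac{\lambda}{4M}.
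\]
Then $\vartheta\leq2s$, and $1<\lambda\leq2$ for $n$ large. Fix a geodesic $\gamma=(x_0,\dots,x_\ell)$ and close exactly its posts. The estimates below are uniform in $\gamma$, because they depend on it only through the fibres that it meets.

After contracting the open posts, we see percolation on $G\setminus\gamma$ with parameter
\[
1-(1-p)^2=\frac{\lambda+o(1)}{2M},
\]
which is at most $1/M$. Apply Lemma~\ref{lem:giant} to the dense edges of each colour, and call the three largest components the \emph{giants}. Let $\Pi$ be the partition of the three colours which records the connections between the giants in $G\setminus\gamma$, once the open sparse edges are added.

There are at most $2NM$ sparse edges, so that the expected number of open ones is at most $2N$. Consequently, with probability $1-o(1)$,
\begin{equation}\label{eq:good event}
\begin{gathered}
\text{the clusters of $G\setminus\gamma$ containing no giant all have size $o(M)$, and}\\
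\text{the other clusters have only $o(M)$ vertices outside the giants.}
\end{gathered}
\end{equation}

If two giants are connected, then either an open sparse edge has both endpoints in giants, or two distinct open sparse edges touch the same dense component which is not a giant. Each vertex has four sparse edges, and the squares of the sizes of these components sum to $o(M^2)$ with probability $1-o(1)$. The second event thus has probability $o(1)$. For the first one, the endpoints of a sparse edge have different colours, and the dense edges of different colours are independent. By exchangeability within each fibre, both endpoints lie in giants with probability $\vartheta^2+o(1)$. Hence
\begin{equation}\label{eq:Pi}
\PP(\Pi\text{ joins two colours})\leq2N\vartheta^2+o(1)\leq8Ns^2+o(1).
\end{equation}

\step{3}{the giants act as hubs} Condition on a configuration in $G\setminus\gamma$ for which \eqref{eq:good event} and the conclusion of Lemma~\ref{lem:giant} hold, and reveal the edges between the copies $x_i^\pm$ and $G\setminus\gamma$. Each copy has $(2\vartheta+o(1))M$ dense edges leading to the giant of its colour. Independently for all copies, at least one of them is open with probability
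\[
1-e^{-\lambda\vartheta/2}+o(1)=s+o(1).
\]
Any connection between copies which does not result from these edges and from $\Pi$ requires one of the following events.
\begin{itemize}
\item A sparse edge from a copy to $G\setminus\gamma$ is open. This has probability at most $8(\ell+1)p=o(1)$.
\item A copy has an open edge to a vertex which is in the cluster of a giant but not in a giant. This has probability $p\cdot o(M)=o(1)$.
\item Two distinct copies have open edges to the same cluster $\mathcal C$ containing no giant. This has probability at most $4(\ell+1)^2p^2\sum_{\mathcal C}|\mathcal C|^2=o(1)$.
\end{itemize}
The conditional law of $\cP_\gamma$ is therefore within $o(1)$, in total variation, of the law of $\cP(h,s)$, where $h_i$ is the class in $\Pi$ of the colour of $x_i$.

\step{4}{summing over the geodesics} Since $p\to0$, \eqref{eq:D gamma} and Lemma~\ref{lem:small w} give
\[
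p^{-\ell}D_p(\gamma)=\Psi(\cP_\gamma)+o(1).
\]
By \eqref{eq:Psi}, the quantity $\Psi$ is the expectation of a function of the partition bounded by $2^\ell$. We may thus replace $\cP_\gamma$ by the approximation of Step~3, and apply Corollary~\ref{cor:six} conditionally on $\Pi$, with $t=s(n+6)\geq1$. Identifying letters of $c$ changes $\kappa(c)$ by at most $2^6$, by Lemma~\ref{lem:kappa}\ref{it:loop}. Together with \eqref{eq:Pi}, this gives
\begin{align*}
\frac{D_p(\gamma)}{p^\ell(1-s)^{\ell+1}}
&\leq\kappa(c)\,s^6\,n_0\cdots n_5+2^{10}t^5+2^9Ns^2t^6+o(1)\\
&\leq\kappa(c)\,n^{-9/2}\,n_0\cdots n_5+Cn^{5/4}+o(1),
\end{align*}
where $C$ is an absolute constant.

We now average over a uniformly chosen geodesic. By Step~1, the word $c$ is uniform in $\mathcal W$, and it is independent of $(n_0,\dots,n_5)$, which is a uniform composition of $n+6$ into six positive parts. Lemma~\ref{lem:kappa}\ref{it:values} gives $\EE[\kappa(c)]=-\frac15$. Extracting the coefficient of $z^{n+6}$ in $z^6(1-z)^{-12}$ and in $z^6(1-z)^{-6}$ gives
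\[
\EE[n_0\cdots n_5]=\binom{n+11}{11}\Big/\binom{n+5}{5}\geq\frac{5!}{11!}\,n^6.
\]
We obtain
\[
\frac{1}{|\Gamma|}\sum_{\gamma\in\Gamma}\frac{D_p(\gamma)}{p^\ell(1-s)^{\ell+1}}\leq-\frac{4!}{11!}\,n^{3/2}+Cn^{5/4}+o(1).
\]
Choose $n$, and then $M$, so large that the right-hand side is negative. This fixes $G$ and $p$, and we have $\sum_{\gamma\in\Gamma}D_p(\gamma)<0$. Finally, Proposition~\ref{prop:exploration} with $\delta_x=1-r$ for all $x$ gives
\[
\Delta_{p,r}(u,v)\leq(1-r)^{\ell+1}\Big(\sum_{\gamma\in\Gamma}D_p(\gamma)+C_G(1-r)\Big),
\]
which is negative for all $r<1$ close enough to $1$.
\end{proof}

\end{document}
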